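\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title[Lines through the vertices of a regular polygon]{The Number of Intersection Points Made Outside a Regular Polygon by the Lines Through Its Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Join every two vertices of a regular $n$-gon by a line. Poonen and Rubinstein counted the intersection points and regions inside the polygon. We count those outside, for every $n$, and find the number of points of each multiplicity. Formulas were previously known only for odd $n$.
\end{abstract}

\maketitle

\section{Introduction}

We will determine the number $E(n)$ of points outside a regular $n$-gon at which two or more of the lines joining its vertices meet. Four vertices can be paired off in three ways, and one of these gives an interior crossing, so a generic convex $n$-gon has $2\binom n4$ such points. The regular $n$-gon has fewer, because some lines are parallel and some are concurrent. For $n\ge5$, the largest number of lines through an exterior point turns out to be
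\[
\begin{array}{rl}
2&\text{if $n$ is odd or $n=6$},\\
3&\text{if $n$ is even and $3\nmid n$},\\
4&\text{if $n=12$},\\
5&\text{if $6\mid n$, $30\nmid n$ and $n>12$},\\
7&\text{if $30\mid n$}.
\end{array}
\]
Let $\delta_m=\delta_m(n)$ be $1$ if $m$ divides $n$ and $0$ otherwise.

\begin{theorem}\label{points}
For $n\ge3$,
\begin{align*}
\frac{E(n)}n={}&\frac{(n-1)(n-3)(2n-7)}{24}-\frac{3n^2-32n+53}{8}\,\delta_2-\frac72\,\delta_4-\frac{25n-142}{2}\,\delta_6\\
&+74\delta_{12}+108\delta_{18}+68\delta_{24}-40\delta_{30}-104\delta_{42}-546\delta_{60}\\
&-240\delta_{84}-144\delta_{90}-240\delta_{120}-144\delta_{210}.
\end{align*}
\end{theorem}

The proof gives the number of points of each multiplicity, and hence the number $F(n)$ of bounded regions that the lines cut out of the exterior of the polygon.

\begin{theorem}\label{regions}
For $n\ge3$,
\begin{align*}
\frac{F(n)}n={}&\frac{(n-1)(n-3)(2n-7)}{24}-\frac{3n^2-32n+54}{16}\,\delta_2-\frac74\,\delta_4-\frac{85n-486}{12}\,\delta_6\\
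&+\frac{83}2\,\delta_{12}+58\delta_{18}+36\delta_{24}-42\delta_{30}-68\delta_{42}-306\delta_{60}\\
&-126\delta_{84}-72\delta_{90}-126\delta_{120}-72\delta_{210}.
\end{align*}
\end{theorem}

Poonen and Rubinstein \cite{PR}, correcting Bol \cite{Bol}, found the numbers $I(n)$ and $R(n)$ of interior points and regions. The whole arrangement has $n+I(n)+E(n)$ intersection points and $R(n)+F(n)$ bounded regions, so both are now known for every $n$.

The sequence $E(n)$ is A146213 in \cite{OEIS}, where a formula for odd $n$ was conjectured. Sidorenko \cite{Si} proved the odd cases of both theorems. Ryckelynck and Smoch \cite{RS} gave an algorithm for enumerating the points, and recorded in 2025 that no formula was known for even $n$. Green and Tao \cite[Appendix B]{GT} studied the multiplicity of an exterior point. The upper bound $7$ is not new: it follows from Fu's theorem \cite{Fu} (see also \cite{Hu}) that a M\"obius transformation which does not permute the roots of unity sends at most $14$ of them to roots of unity. We do not use that theorem.

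Our strategy is to transfer information from the inside of the polygon to the outside. For three lines we use the symmetry of the concurrency condition under $S_6$, which does not respect the distinction between inside and outside. This symmetry is visible in equation (3) of \cite{PR}, and is similar in spirit to the Regge symmetries used in \cite{KKPR}. For four or more lines we use inversion in the circle and Galois conjugation. The use of the automorphism $\zeta\mapsto-\zeta$ in Section~\ref{four} is an idea of Beukers and Smyth \cite{BS}.

We rely on the computer-assisted results of \cite{PR} and on a theorem of Myerson \cite{My}, which are stated where they are needed. The additional finite checks are small enough to be done by hand.

\section{When do three lines meet?}\label{three}

Angles are measured in degrees, and $\e(\theta)=\cos\theta+i\sin\theta$. We put $\zeta_n=\e(360/n)$ and $\omega=\zeta_3$, and take the vertices to be the group $\mu_n$ of $n$-th roots of unity. The line with \emph{endpoints} $x,y$ on the unit circle (the tangent, if $x=y$) consists of the points $P$ with
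\begin{equation}\label{line}
x+y=P+xy\overline P.
\end{equation}
A \emph{chord} is a line whose endpoints are distinct roots of unity. A line at distance $\cos\psi$ from $0$ has \emph{half-angle} $\psi$; we reduce half-angles to $[0,90]$ using $\psi\mapsto\pm\psi\bmod 180$. The \emph{level} of a finite set of lines is the least $n$ such that some rotation takes all their endpoints into $\mu_n$.

Put $\rho(P)=|P|^2-1$. An intersection point is interior if $\rho<0$ and exterior if $\rho>0$. A point on two chords lies in a cyclotomic field. By \eqref{line}, a Galois automorphism $g$ takes the chords through $P$ to the chords through $P^g$, and $\rho(P^g)=\rho(P)^g$.

Consider three lines with endpoints $x_i=\e(\varphi_i+\psi_i)$ and $y_i=\e(\varphi_i-\psi_i)$, and set
\[
\theta_1,\theta_2=\varphi_2-\varphi_3\pm\psi_1,\qquad
\theta_3,\theta_4=\varphi_3-\varphi_1\pm\psi_2,\qquad
\theta_5,\theta_6=\varphi_1-\varphi_2\pm\psi_3 .
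\]
The six endpoints determine $\theta$ as an element of the torus
\[
T=\Bigl\{\theta\in(\mathbb R/360\mathbb Z)^6:\ \sum\theta_j=0\Bigr\}\Big/(180,\dots,180).
\]
Put $m_{ij}=(\theta_i+\theta_j)/2$, which is defined modulo $180$. Then $m_{12},m_{34},m_{56}$ are the angles between the lines. The other twelve $m_{ij}$ are half the angles between endpoints of different lines; for instance $\e(2m_{13})=x_2/y_1$. So the homomorphism from six-tuples of endpoints, up to rotation, to $T$ is injective. It is bijective because both groups are connected tori of dimension $5$. The level is the least $n$ for which every $m_{ij}$ is a multiple of $180/n$.

The $i$-th line has equation $X\cos\varphi_i+Y\sin\varphi_i=\cos\psi_i$. Expanding the determinant of these equations shows that the lines are distinct and meet at a point $P$ off the circle if and only if
\begin{equation}\label{six}
\sum_{j=1}^6\sin\theta_j=0\qquad\text{and}\qquad m_{ij}\not\equiv0\pmod{180}\ \text{ for all }i\ne j.
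\end{equation}
We call such a $\theta$ a \emph{solution}. The last two lines give
$|P|^2\sin^2m_{12}=\cos^2\psi_2+\cos^2\psi_3-2\cos\psi_2\cos\psi_3\cos m_{12}$, which factors as
\begin{equation}\label{rho}
\rho(P)=\frac{4\sin m_{35}\sin m_{36}\sin m_{45}\sin m_{46}}{\sin^2m_{12}}.
\end{equation}

Both \eqref{six} and the level are invariant under $S_6$ and under $\theta\mapsto-\theta$. Relabelling or reflecting the lines, on the other hand, preserves the matching $\{12,34,56\}$. Thus a solution, together with any of the $15$ perfect matchings of its coordinates, determines a concurrent triple up to rotation and reflection. The half-angles are the half-differences of the matched coordinates. The automorphism $\zeta_n\mapsto\zeta_n^k$, for even $n$, multiplies $\theta$ by $k$ and keeps the matching.

Interior triples are described in \cite{PR} by the ordered six-tuples $\bu=(U,V,W;X,Y,Z)$ of positive angles with
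\begin{equation}\label{PR}
\sin U\sin V\sin W=\sin X\sin Y\sin Z,\qquad U+V+W+X+Y+Z=180.
\end{equation}
Writing $S=U+V+W$, put
\[
\theta(\bu)=(S-2U,\ S-2V,\ S-2W,\ -S-2X,\ -S-2Y,\ -S-2Z).
\]

\begin{lemma}\label{blocks}
For each solution $\theta$ there is a unique partition of $\{1,\dots,6\}$ into two \emph{blocks} of size $3$ such that a matching gives an interior point exactly when each of its pairs meets both blocks. The solutions with blocks $123$ and $456$ are the $\pm\theta(\bu)$ with $\bu$ satisfying \eqref{PR}, and these are all distinct.
\end{lemma}

\begin{proof}
Choose real representatives for the $\theta_j$, and let $\tau_{ijk}=\sin m_{ij}\sin m_{jk}\sin m_{ki}$. The identity for $\sin a+\sin b+\sin c-\sin(a+b+c)$ gives
\begin{equation}\label{tau}
\sum_j\sin\theta_j=4(\tau_{123}+\tau_{456}).
\end{equation}
So the $\tau_{ijk}$ of a solution do not all have the same sign, and after renumbering $\tau_{345}\tau_{346}<0$. By \eqref{rho}, the matching $\{12,34,56\}$ is then interior.

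Relabel so that the endpoints occur in the cyclic order $y_1,x_2,y_3,x_1,y_2,x_3$. The halves of the six consecutive arcs are $m_{13},m_{46},m_{15},m_{24},m_{35},m_{26}$, and these six numbers determine $\theta\in T$. For $\theta(\bu)$ we have
\[
(m_{23},m_{13},m_{12};m_{56},m_{46},m_{45})\equiv\bu .
\]
Hence the original $\theta$ is a permutation of some $\pm\theta(\bu)$. By \eqref{tau}, the condition \eqref{six} for $\theta(\bu)$ is equivalent to \eqref{PR}.

For the displayed representatives of $\theta(\bu)$ we have $m_{12}=W$, $m_{45}=Z-180$, $m_{14}=-U-X$, and so on. So $\sin m_{ij}>0$ exactly when $i,j\le3$, and \eqref{rho} shows that $123$ and $456$ have the required property. The interior matchings determine the blocks. A permutation preserving this partition takes $\theta(\bu)$ to some $\theta(\bu')$. Finally, the residues in $(0,180)$ of the six $m_{ij}$ within blocks have sum $180$ for $\theta(\bu)$ and $900$ for $-\theta(\bu)$, so there are no repetitions.
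\end{proof}

We now quote two results. First, by \cite[Theorem 4]{PR}, the rational solutions of \eqref{PR} are as follows, up to permuting each triple and exchanging the triples. There are the \emph{trivial} solutions, in which $X,Y,Z$ is a permutation of $U,V,W$. There are four families:
\begin{equation}\label{fam}
\begin{array}{ll}
(30,\ t,\ 60-2t;\ 60+t,\ t,\ 30-t),&0<t<30,\\
(30,\ 90-3t,\ t;\ 30-t,\ 2t,\ 30+t),&0<t<30,\\
(30,\ 30-2t,\ 2t;\ 30-2t,\ t,\ 90+t),&0<t<15,\\
(60-4t,\ t,\ 60+t;\ 30-2t,\ 3t,\ 30+t),&0<t<15.
\end{array}
\end{equation}
And there are $65$ sporadic solutions, of levels $30,42,60,84,90,120,210$, listed in \cite[Table 4]{PR}.

Second, let $a_k(n)$ be the number of interior points other than $0$ on exactly $k$ diagonals. By \cite[Section 6]{PR}, $a_k=0$ for $k\ge8$, and
\begin{equation}\label{ak}
\begin{aligned}
a_3/n={}&\tfrac{5n^2-48n+76}{48}\delta_2+\tfrac34\delta_4+\tfrac{7n-38}6\delta_6-8\delta_{12}-20\delta_{18}-16\delta_{24}-19\delta_{30}\\
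&+8\delta_{42}+68\delta_{60}+60\delta_{84}+48\delta_{90}+60\delta_{120}+48\delta_{210},\\
a_4/n={}&\tfrac{7n-42}{12}\delta_6-\tfrac52\delta_{12}-4\delta_{18}+3\delta_{24}+6\delta_{42}+34\delta_{60}-6\delta_{84}-6\delta_{120},\\
a_5/n={}&\tfrac{n-6}4\delta_6-\tfrac32\delta_{12}-2\delta_{24}+4\delta_{42}+6\delta_{84}+6\delta_{120},\\
a_6/n={}&4\delta_{30}-4\delta_{60},\qquad a_7/n=\delta_{30}+4\delta_{60}.
\end{aligned}
\end{equation}

\section{The number of concurrent triples}

\begin{prop}\label{triples}
The number $C(n)$ of triples of chords of the $n$-gon that meet at an exterior point satisfies
\begin{align*}
C(n)/n={}&\tfrac{3n^2-32n+52}{16}\delta_2+\tfrac74\delta_4+(9n-52)\delta_6-52\delta_{12}-66\delta_{18}-42\delta_{24}+114\delta_{30}\\
&+108\delta_{42}+396\delta_{60}+144\delta_{84}+72\delta_{90}+144\delta_{120}+72\delta_{210}.
\end{align*}
\end{prop}

\begin{proof}
The number of interior triples is $B=\binom{n/2}3\delta_2+\sum_k\binom k3a_k$. By \eqref{ak},
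\begin{align*}
B/n={}&\tfrac{n^2-9n+14}8\delta_2+\tfrac34\delta_4+(6n-\tfrac{106}3)\delta_6-33\delta_{12}-36\delta_{18}-24\delta_{24}+96\delta_{30}\\
&+72\delta_{42}+264\delta_{60}+96\delta_{84}+48\delta_{90}+96\delta_{120}+48\delta_{210}.
\end{align*}
Let $T_j$ count the concurrent triples, meeting off the circle, that consist of $j$ tangents at vertices and $3-j$ chords of the $n$-gon. For $j>0$ these are exterior. A triple with $j$ tangents has $48/2^j$ labellings, and each solution of level dividing $n$ corresponds to $n$ labelled triples.

By symmetry, each of the ten partitions into blocks belongs to the same number of these solutions. The matching $\{12,34,56\}$ is interior for four partitions and exterior for six. Hence
\[
48C+24T_1+12T_2=\tfrac32\cdot48B.
\]

Let $Q_1$ count the $\bu$ of level dividing $n$ with $U=V$, and let $Q_2$ count those that also have $X=Y$. The first line is a tangent when $\theta_1=\theta_2$. In that case every matching containing $12$ is exterior, so $1$ and $2$ lie in one block. There are four such partitions and two signs in Lemma~\ref{blocks}, so $8T_1+8T_2=8nQ_1$. Counting in the same way the solutions with $\theta_1=\theta_2$ and $\theta_3=\theta_4$ gives $4T_2=4nQ_2$. Therefore
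\begin{equation}\label{C}
C/n=\tfrac32B/n-\tfrac12Q_1+\tfrac14Q_2.
\end{equation}

There are $q=\frac{n-2}4\delta_2-\frac12\delta_4$ triples $(U,U,90-2U)$ of positive multiples of $180/n$. The trivial solutions thus contribute $3q-2\delta_6$ to $Q_1$ and $q$ to $Q_2$. In the four families \eqref{fam}, an entry is repeated within a triple of a nontrivial solution precisely for
\[
t=15,\,20;\qquad t=10,\,20,\,22.5;\qquad t=7.5,\,10;\qquad t=6,\,12,
\]
respectively. Eight sporadic solutions have such a repetition, all of level $30$. These $17$ solutions are distinct, and each contributes $6$ to $Q_1$. Only the first has a repetition in both triples. So
\[
Q_1=3q-2\delta_6+6\delta_{12}+24\delta_{18}+12\delta_{24}+60\delta_{30},\qquad Q_2=q+2\delta_{12}.
\]
Substitute these into \eqref{C}.
\end{proof}

In particular, no three chords of odd level meet off the circle.

\section{Points on an axis of symmetry}\label{axis}

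From now on $P\ne0$ and $|P|\ne1$. Call $P$ \emph{axial} if $P/\overline P$ is a root of unity. This property is Galois invariant. A point on a chord through $0$ is axial. So is a point on two chords with the same half-angle, since these are mirror images in the line $0P$.

A \emph{representation} of $r>0$ is a pair $(a,b)$ of rational angles in $(0,90]$ with $r=\sin a/\sin b$. Myerson \cite[Theorem 4]{My} proved that the nontrivial rational solutions of $\sin a\sin b=\sin c\sin d$ in this range are given by $\sin30\sin2t=\sin t\sin(90-t)$ and by the following fifteen quadruples $(a,b;c,d)$, written in units of $180/N$:
\[
\begin{array}{ll}
N=30:&(1,9;2,4),\ (2,14;3,7),\ (3,13;4,8),\ (8,14;9,11),\ (1,11;3,3),\\
&(7,13;9,9),\ (2,8;3,5),\ (4,14;5,9),\ (3,9;5,5);\\
N=42:&(2,16;3,9),\ (3,15;4,10),\ (8,20;9,15);\\
N=60:&(3,27;4,16),\ (8,28;9,21),\ (5,25;6,18).
\end{array}
\]
Consequently, a number $r\ne1$ with more than one representation is, up to inversion, either in Table~\ref{ratios} or of the form
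\begin{equation}\label{2sin}
2\sin t,\quad\text{with representations }(t,30)\text{ and }(2t,90-t),
\end{equation}
where $0<t<90$, $t\ne30,60$, and $2t$ is replaced by its supplement if it is obtuse. The five numbers with three representations are those given by $t=84,48,12,24,18$. The other numbers in the table are not of the form \eqref{2sin} up to inversion. Distinct values of $t$ give reciprocal numbers only for the pairs $15,75$ and $18,54$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l}
$N$&Representations, with $a{:}b$ standing for $(180a/N,\,180b/N)$\\\hline
30&$1{:}2=4{:}9=5{:}14$,\quad $2{:}3=5{:}8=7{:}14$,\quad $2{:}5=3{:}8=4{:}13$,\\
&$4{:}5=8{:}11=9{:}14$,\quad $3{:}5=5{:}9=6{:}12$\\\hline
30&$1{:}4=2{:}9$,\quad $2{:}7=3{:}14$,\quad $3{:}4=8{:}13$,\quad $8{:}9=11{:}14$,\\
&$1{:}3=3{:}11$,\quad $7{:}9=9{:}13$\\\hline
42&$2{:}3=9{:}16$,\quad $2{:}9=3{:}16$,\quad $3{:}4=10{:}15$,\quad $3{:}10=4{:}15$,\\
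&$8{:}9=15{:}20$,\quad $8{:}15=9{:}20$\\\hline
60&$3{:}4=16{:}27$,\quad $3{:}16=4{:}27$,\quad $8{:}9=21{:}28$,\quad $8{:}21=9{:}28$,\\
&$5{:}6=18{:}25$,\quad $5{:}18=6{:}25$\\\hline
\end{tabular}
\caption{The exceptional ratios of sines less than $1$.}\label{ratios}
\end{table}

\begin{prop}\label{axial}
For $k\ge4$, the number of axial exterior points on exactly $k$ chords of the $n$-gon is $nA_k$, where $A_k=0$ for $k\ge8$ and
\begin{align*}
A_4&=\tfrac{n-6}4\delta_6-\tfrac12\delta_{12}+2\delta_{24}+6\delta_{42}+6\delta_{60}-6\delta_{84}-6\delta_{120},\\
A_5&=\tfrac{n-6}4\delta_6-\tfrac32\delta_{12}-2\delta_{24}+6\delta_{84}+6\delta_{120},\\
A_6&=4\delta_{30}-4\delta_{60},\qquad A_7=\delta_{30}+4\delta_{60}.
\end{align*}
The same holds for interior points, with $A_4$ replaced by $A_4+\delta_{24}$.
\end{prop}

\begin{proof}
We may assume that $n$ is even. Such a point $P$ lies in $\Q(\zeta_n)$, so $\arg P=180j/n$ for an integer $j$. The line $0P$ is a chord of the $n$-gon exactly when $j$ is even. Any other line through $P$, with half-angle $\psi$ and with normal making an angle $\varphi$ with $0P$, satisfies $\cos\psi=|P|\cos\varphi$. Its endpoints lie in $\mu_n$ exactly when $(a,b)=(90-\psi,90-|\varphi|)$ is a representation of $|P|$ by multiples of $180/n$ with $n(a+b)/180\equiv j\pmod2$. Each such representation gives two chords, except that it gives one if $b=90$ and none if $a=90$.

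So four chords require two representations. For each number in \eqref{2sin} or Table~\ref{ratios}, if two of its representations consist of multiples of $180/n$ then all do, and $n(a+b)/180$ has the same parity for all of them. Call the number even or odd accordingly. If it has $l$ representations, none involving $90$, it gives $n$ interior and $n$ exterior points. Each of these lies on $2l+1$ chords if the number is even, and on $2l$ if it is odd.

The numbers \eqref{2sin} occur when $6\mid n$ and $t$ is a multiple of $180/n$. If $12\nmid n$, then $(n-6)/4$ values of $t$ are even and equally many are odd. If $12\mid n$, then $n/4-3$ are even and $n/4$ are odd. In that case we must discard $t=75$, which duplicates $t=15$, and also $t=45$, the only case involving an angle of $90$. Both are even if $24\mid n$ and odd otherwise. The value $t=45$ gives four chords only for the interior point with $24\mid n$, and fewer otherwise.

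If $30\mid n$, the six values $t=12,24,48,84,18,54$ give the five numbers with three representations. The first four values are odd unless $60\mid n$, and the last two are even. The six other numbers with $N=30$ have the same pattern of parities, so they replace these six values in the counts $A_4$ and $A_5$. Finally, the numbers with $N=42$ or $60$ are odd unless $2N\mid n$.
\end{proof}

Subtracting from \eqref{ak}, we find that no non-axial interior point lies on more than five chords of the $n$-gon, and that the numbers on exactly four and exactly five are
\begin{equation}\label{quota}
n\bigl(\tfrac{n-6}3\delta_6-2\delta_{12}-4\delta_{18}+28\delta_{60}\bigr)\qquad\text{and}\qquad4n\delta_{42}.
\end{equation}

\section{Intersections of more than three lines off the axes}\label{examples}

In this section we construct the non-axial points on four or more chords. The next two sections show that there are no others.

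If $a,b,c$ are on the unit circle, then $a+b+c$ is the orthocenter of the triangle $abc$, and the altitude from $a$ has endpoints $a$ and $-bc/a$.

\begin{lemma}\label{sums}
A non-axial point has at most two expressions as a sum of three roots of unity. If it has two, it is a root of unity times $(\pm\sqrt5\pm\sqrt{-3})/2$.
\end{lemma}

\begin{proof}
Two expressions give a vanishing sum of six roots of unity. By \cite[Theorem 3]{PR}, such a sum consists of three opposite pairs, or consists of two rotated copies of $1+\omega+\omega^2$, or is a rotation of $\zeta_6+\zeta_6^{-1}+\zeta_5+\zeta_5^2+\zeta_5^3+\zeta_5^4$.

The point is not a root of unity, nor a sum of two, since a nonzero sum of two is axial. This excludes the first two cases for distinct expressions. In the third case it forces $\zeta_6$ and $\zeta_6^{-1}$ to come from different expressions. So the point is a rotation of $\zeta_6+\zeta_5^i+\zeta_5^j$. This number is purely imaginary unless $i+j=5$, when it is $(\pm\sqrt5+\sqrt{-3})/2$. Its three terms determine the vanishing sum, so a third expression is impossible.
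\end{proof}

For rational $t$ with $-90<t<90$, put $z=\e(t)$, $s=2\sin t$, and
\[
P(t)=1+\omega z-\omega z^{-1}=1-s\,\e(30),\qquad\text{so that}\quad\rho(P(t))=s(s-\sqrt3).
\]
By \eqref{line}, this point lies on the lines with endpoints
\begin{equation}\label{fourlines}
\{1,\omega^2\},\quad\{\omega z,z^{-2}\},\quad\{-\omega z^{-1},z^2\},\quad\{z^{-1},-z\}.
\end{equation}
The first three are altitudes. The level divides $n$ exactly when $6\mid n$ and $z\in\mu_n$. The point is interior for $0<t<60$. It is on the circle for $t=0,60$. Otherwise \eqref{fourlines} consists of four distinct chords, except that lines coincide for $t=-60$ and one is a tangent for $t=-40,-20,80$.

The point is axial exactly when $s=\sin a/\sin(a+30)$ for some rational $a$, where $-a$ is its argument modulo $180$. This holds for $s=\pm1$. For other $s$ we look through \eqref{2sin} and Table~\ref{ratios} for representations whose angles have sum or difference $\pm30$ modulo $180$. Apart from $t=60$, the axial values are
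\[
t=\pm30;\qquad t=20,\ 40,\ -80;\qquad t=12,\ 24,\ -48,\ 84.
\]
Call $t$ \emph{admissible} if it is none of these and none of $0,\pm60,-40,-20,80$. The Galois conjugates of an admissible $P(t)$ are admissible points or their mirror images.

We never have $\rho(P(t))=1$, since $s$ would then be conjugate to $(\sqrt3+\sqrt7)/2>2$. So for admissible $t$, Lemma~\ref{sums} shows that $P(t)$ determines its triangle. The vertex $1$ is the only one whose altitude has half-angle $60$. Hence no two of the admissible points $P(t)$ and $\overline{P(t)}$ differ by a rotation through a rational angle.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|c|c|l|l|r}
&$N$&Point&Chords&Conjugates of $\rho$&$\arg$\\\hline
$P_1$&30&$\zeta+\zeta^5+\zeta^{19}$&$\{0,5\},\{1,8\},\{2,19\},\{3,27\}$&$-0.24,\ 4.24$&22.2\\\hline
$P_2$&30&&$\{0,1\},\{4,18\},\{5,12\},\{6,9\}$&$-0.43,\ 0.71,\ 1.20,\ 13.52$&46.6\\\hline
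$P_3$&30&$\zeta^5+\zeta^6+\zeta^{24}$&$\{1,27\},\{2,24\},\{3,19\},$&$1$&37.8\\
&&&$\{5,10\},\{6,8\}$&&\\\hline
$P_4$&42&$\zeta^6+\zeta^{12}+\zeta^{24}$&$\{6,9\},\{12,39\},\{14,28\},\{15,24\}$&$1$&110.7\\\hline
$P_5$&42&$\zeta^6+\zeta^7+\zeta^{12}$&$\{3,39\},\{6,34\},\{7,32\},$&$-0.68,\ -0.51,\ 0.52,$&71.0\\
&&&$\{12,22\},\{14,19\}$&$0.61,\ 1.37,\ 6.69$&\\\hline
$P_6$&42&$\zeta^6+\zeta^7+\zeta^{30}$&$\{3,39\},\{4,30\},\{6,10\},\{7,8\}$&$-0.83,\ -0.32,\ 0.26,$&36.8\\
&&&&$0.93,\ 3.38,\ 4.56$&\\\hline
\end{tabular}
\caption{Six special points. Here $\zeta=\zeta_N$, and $\{i,j\}$ is the chord joining $\zeta^i$ to $\zeta^j$. Decimals are rounded.}\label{special}
\end{table}

Six further points appear in Table~\ref{special}. For each point other than $P_2$, three of the chords are altitudes. The vertical chords through $P_1,P_4,P_5,P_6$ are verified by taking real parts. We have
\[
P_3=(\sqrt5+\sqrt{-3})/2=\zeta^3+\zeta^{10}+\zeta^{27},
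\]
which supplies a second set of altitudes. The point $P_5$ is a rotation of $P(-480/7)$, which supplies $\{14,19\}$. For $P_2$, the chords $\{0,1\}$ and $\{6,9\}$, taken with either of the other two, give the solutions $(18,6,126,42,-78,-114)$ and $(48,36,168,0,-108,-144)$ of \eqref{six}.

None of the six points is axial, because no argument is a multiple of $180/N$. In each row, any four of the chords have level $N$. Each listed value of $\rho$ belongs to exactly two Galois conjugates of the point up to rotation, and these are mirror images. For $P_2,P_5,P_6$ this holds because $\rho$ generates the real subfield of $\Q(\zeta_N)$. For $P_1$ it holds because $\zeta\mapsto\zeta^{11}$ takes $P_1$ to $\overline{P_1}$. For $P_3$ and $P_4=(-1+\sqrt{-7})/2$ it is evident.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c||c|c|c}
Triangle&Partners&Exterior&Triangle&Partners&Exterior\\\hline
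$6,6,168$&$24,24,54$&2&$36,36,108$&$18,18,30$&1\\
$42,42,96$&$12,12,18$&1&$6,24,150$&$12,54,84$&4\\
$66,66,48$&$84,84,54$&2&$12,30,138$&$18,48,84$&4\\
$78,78,24$&$48,48,18$&1&$30,48,102$&$12,18,24$&3\\
$72,72,36$&$54,54,30$&1&$30,66,84$&$24,48,54$&3\\\hline
\end{tabular}
\caption{The triangles giving points of level $60$, and the number of exterior points that each gives up to rotation and reflection.}\label{sixty}
\end{table}

The last examples come from Table~\ref{sixty}, in which the sines of the partners are proportional to the sines of the angles of the triangle. Name the angles $\alpha,\beta,\kappa$ so that $\alpha\ne\beta$; the order of $\alpha$ and $\beta$ is immaterial. Let $\chi,\chi'$ be the partners of $\alpha,\beta$, and let $\gamma$ be the partner of $\kappa$ or its supplement. This makes $2(6+4\cdot3)=36$ choices. Put
\begin{equation}\label{AB}
P=A+B,\qquad A=\frac{\sin\beta}{\sin\kappa},\qquad B=\frac{\sin\alpha}{\sin\kappa}\,\e(\gamma).
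\end{equation}
The law of cosines gives $\rho(P)=2|AB|(\cos\gamma+\cos\kappa)$. So $P$ is exterior exactly when $\gamma+\kappa<180$, which happens for $22$ of the choices.

\begin{prop}\label{nonaxial}
Up to rotation through a rational angle and reflection, a non-axial point on at least four chords is exactly one of the following:
\begin{enumerate}
\item $P(t)$, for an admissible $t$;
\item a Galois conjugate of $P_1$, $P_2$, $P_3$, $P_4$ or $P_6$;
\item one of the $36$ points \eqref{AB}, which are distinct, non-axial and of level $60$.
\end{enumerate}
The conjugates of $P_3$ and $P_5$ lie on exactly five chords, and all the other points lie on exactly four.
\end{prop}

\section{Levels divisible by four}\label{four}

\begin{lemma}\label{div4}
Suppose that a set of at least four chords through a non-axial point has level $n$ divisible by $4$. Then the set has exactly four elements, and the point is of type (1) or (3) in Proposition~\ref{nonaxial}, but not both. The $36$ points \eqref{AB} have the properties stated there.
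\end{lemma}

\begin{proof}
Rotate the endpoints into $\mu_n$. Call an element of $\Q(\zeta_n)$ even or odd if it is fixed or negated by the automorphism $\zeta_n\mapsto-\zeta_n$. Write $P=A+B$ with $A$ even and $B$ odd, and separate \eqref{line} into its even and odd parts. We find that:
\begin{itemize}
\item a chord with two even endpoints passes through $A$ and has $B+xy\overline B=0$;
\item a chord with two odd endpoints passes through $B$ and has $A+xy\overline A=0$;
\item for $x$ even and $y$ odd, \eqref{line} is equivalent to $A\overline x+\overline By=1$.
\end{itemize}
If $B=0$, a mixed chord would put $P$ on the circle and an odd chord would pass through $0$. Then all endpoints would be even, contrary to the definition of $n$. So $B\ne0$, and likewise $A\ne0$.

It follows that there is at most one even chord, which is parallel to $B$, and at most one odd chord, which is parallel to $A$. There are at most two mixed chords, corresponding to the two triangles on the base $[0,1]$ with other sides $|A|$ and $|B|$. So all four are present.

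The two mixed chords satisfy $x_1x_2=A/\overline A$ and $y_1y_2=B/\overline B$, so $A$ and $B$ have rational arguments. Since $P$ is not axial, they are not parallel and $|A|\ne|B|$. Rotate and reflect so that $A>0$ and $\gamma=\arg B\in(0,180)$. Let $\alpha,\beta,\kappa$ be the angles of the triangle opposite the sides $|B|,|A|,1$. Then \eqref{AB} holds, and the endpoints of the four chords have arguments
\begin{equation}\label{ends}
\{\alpha,\gamma+\beta\},\quad\{-\alpha,\gamma-\beta\},\quad\{\chi,180-\chi\},\quad\{\gamma-\chi',\gamma+180+\chi'\},
\end{equation}
where $\chi,\chi'$ are acute and
\begin{equation}\label{lambda}
\frac{\sin\gamma}{\sin\kappa}=\frac{\sin\chi}{\sin\alpha}=\frac{\sin\chi'}{\sin\beta}.
\end{equation}
All these angles are rational. The common value $\lambda$ of \eqref{lambda} is not $1$, for otherwise the odd chord would contain the even endpoint of argument $\alpha$.

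If the triangle is scalene, $\lambda$ has three representations whose denominators, or their supplements, are the angles of a triangle. Table~\ref{ratios} leaves the last four entries of Table~\ref{sixty}.

Otherwise we may take $\kappa=\alpha$ and $\beta=180-2\alpha$. Then $\lambda$ has two representations, one with denominator $\alpha$ and one with denominator congruent to $\pm2\alpha$ modulo $180$. For the pairs \eqref{2sin} and their inverses, this forces either $\sin\gamma=1/2$, or $\lambda=1/(2\sin t)$ with $t=36$ or $72$. The latter gives the fifth and sixth entries of Table~\ref{sixty}. The remaining pairs in Table~\ref{ratios} give the first four entries.

If $\kappa=\alpha$ and $\sin\gamma=1/2$, then $B$ is a root of unity and $P/B=1\pm2\cos\alpha\,\e(\pm30)$. This is some $P(t)$ or its mirror image, and the four chords become \eqref{fourlines}. So $t$ is admissible.

Conversely, take one of the $36$ choices. By \eqref{lambda}, the chords \eqref{ends} pass through $A+B$. All their arguments are multiples of $6$, and each partner is congruent modulo $12$ to its angle plus $6$. So the chords consist of two mixed ones, an even one and an odd one, and inspection shows that the level is $60$. The directions of the last two chords determine $A$ and $B$ as the components of $P$. Hence the configuration determines the triangle, $\kappa$ and $\gamma$. The $36$ points are therefore distinct from one another and from the $P(t)$.

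If one of them were axial, reflection in $0P$ would preserve $\mu_{60}$ and permute its four chords of level $60$, hence preserve $\{A,B\}$. That would force $\sin\gamma=0$ or $\alpha=\beta$, and neither holds.
\end{proof}

Lemma~\ref{div4} also shows that a non-axial point with four chords of level divisible by $4$ lies on no further chord of any level.

\section{Levels not divisible by four}

We may now assume that every finite set of chords through our point has level not divisible by $4$. Four such chords have level $2$ modulo $4$, since odd levels do not occur.

\begin{lemma}\label{interior}
If such a non-axial point lies on at least four chords and has an interior Galois conjugate, then it is of type (1), or is a conjugate of $P_1$, $P_2$ or $P_6$, up to rotation and reflection. These cases are exclusive. The point lies on exactly four chords, unless it is a conjugate of $P_5$, which lies on exactly five.
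\end{lemma}

\begin{proof}
We may assume that the point is interior. Let $n\equiv2\pmod4$. The interior conjugates of $P_5$ give $4n\delta_{42}$ points on five chords of the $n$-gon. By \eqref{quota}, they lie on no more, and no other non-axial interior point lies on five. In particular, the interior conjugates of $P_1,P_2,P_6$ lie on no chord of half-angle $60$, so they are not of type (1).

The admissible $t$ in $(0,60)$ give $n(\frac{n-6}3\delta_6-4\delta_{18}-4\delta_{30})$ points, including those from $P_5$. The interior conjugates of $P_1,P_2,P_6$ give a further $n(4\delta_{30}+4\delta_{42})$. The sum equals the total in \eqref{quota}, so there are no others.
\end{proof}

Call a point \emph{totally exterior} if all its Galois conjugates are exterior. Such points cannot be reached from inside the polygon, and we find them by listing their triples of chords. We first need a simple fact about conjugates.

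\begin{lemma}\label{arcs}
Let $\xi$ be a root of unity of order $m$, where $4\nmid m$. Then $\xi$ has a conjugate over $\Q(\omega)$ with argument in $(0,60)$ if $m>30$, one in $(0,30)$ if $m>24$ is odd, and one in $(90,180)$ if $m>15$.
\end{lemma}

\begin{proof}
The conjugates are the $\zeta_m^k$ with $k$ prime to $m$, where $k$ lies in a prescribed class modulo $3$ if $3\mid m$. For the first two claims, take $k=1$ if $3\nmid m$, and $k=1$ or $2$ if $m$ is an odd multiple of $3$. If $m=6l$, take $k$ among $l-2,l-4,l-6$.

For the third claim, take $k=l-2$ or $l-4$ if $m=2l$. If $m$ is odd, take $k=(m-1)/2$, unless $m=3l$ and we need $k\equiv2\pmod 3$. In that case take $k=l-1$, $l+1$ or $l+3$ according as $l\equiv0$, $1$ or $2\pmod 3$.
\end{proof}

\begin{lemma}\label{total}
Suppose that three chords of level not divisible by $4$ meet at a non-axial, totally exterior point. Then either they are the altitudes of a triangle of roots of unity, or their half-angles and $\rho$ are simultaneously Galois conjugate to an entry of Table~\ref{list}. Each entry with $\rho=1$ comes from a single triple, up to rotation, reflection and Galois conjugation.
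\end{lemma}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c||c|c|c}
$N$&Half-angles&$\rho$&$N$&Half-angles&$\rho$\\\hline
18&$1,3,6$&$4\sin^220$&30&$2,4,8$&$1$\\
30&$3,8,12$&$4\sin^248$&42&$3,9,14$&$1$\\
30&$2,8,13$&$1/(4\sin^242)$&42&$2,9,19$&$0.389\ldots$\\
30&$5,8,14$&$1$&42&$5,10,18$&$9.34\ldots$\\\hline
\end{tabular}
\caption{Totally exterior triples. Half-angles are in units of $180/N$.}\label{list}
\end{table}

\begin{proof}
The three half-angles are distinct, and none is $0$ or $90$. By Lemma~\ref{blocks}, the triple comes from a matching on some $\theta(\bu)$.

\medskip\noindent\emph{Case 1: $\bu$ is trivial.}
Here $\theta=(\alpha,\beta,\gamma,\alpha+180,\beta+180,\gamma+180)$ with $\alpha+\beta+\gamma\equiv90\pmod{180}$. No matched pair differs by $180$. After renaming, and adding $180$ to every coordinate if necessary, the pairs are $(\alpha,\gamma+180)$, $(\beta,\alpha+180)$, $(\gamma,\beta+180)$, with $\alpha+\beta+\gamma\equiv90\pmod{360}$. These are the altitudes of the triangle $\e(a),\e(b),\e(c)$ with $\alpha=a-b-90$ and $\beta=b-c-90$.

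\medskip\noindent\emph{Case 2: $\bu$ belongs to a family.}
Substitute $u=30-t$, $v=2t+30$, $v=2t-30$, $v=90-2t$ in the four families \eqref{fam}, respectively. Up to order, $\theta$ takes one of the forms
\[
\begin{array}{rl}
\text{I:}&(u,\ u+120,\ u-120,\ 3u,\ 60-3u,\ -60-3u),\\
\text{II:}&(0,\ 2v+60,\ 2v-60,\ -2v,\ 90-v,\ -90-v),\\
\text{III:}&(0,\ 2v,\ 2v+120,\ 2v-120,\ 90-3v,\ -90-3v).
\end{array}
\]
Negating the parameter permutes the coordinates and negates them. The substitutions $u\mapsto u+120$ in I, $v\mapsto v+180$ in II and III, and $v\mapsto v+120$ in III just permute them. We may work up to these symmetries.

The pair $56$ in II or III gives a half-angle of $90$. The matchings $\{14,26,35\}$ and $\{14,23,56\}$ in I, and $\{15,23,46\}$ in II, give two equal half-angles. The seven remaining matchings are shown in Table~\ref{families} in terms of a new parameter $h$. The values of $\rho$ come from \eqref{rho}.

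\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|l|c|l|l}
&Form&Matching&Half-angles&$\rho$\\\hline
a&I, $u=h$&$14,25,36$&$h,\ 2h+30,\ 2h-30$&$(2\cos4h+1)/(4\cos^2h)$\\
b&I, $u=h+60$&$15,23,46$&$60,\ 2h+90,\ 3h+30$&$2\sin2h\,(2\sin2h-\sqrt3)$\\
c&II, $v=90-2h$&$14,25,36$&$2h+90,\ 3h+30,\ 3h+60$&$2\sin2h\,(2\sin2h-\sqrt3)$\\
d&II, $v=2h+90$&$12,35,46$&$h,\ 2h+120,\ 3h+60$&$-2\sin(h-30)\cos2h\cos3h/\sin^2(2h+120)$\\
e&II, $v=2h+90$&$16,24,35$&$h+90,\ 3h+60,\ 4h+30$&$16\sin h\sin(h-30)\cos2h\sin(2h+60)$\\
f&III, $v=2h+30$&$12,35,46$&$2h+30,\ 5h+60,\ 5h+90$&$2\cos v\,(4\cos^2v-1)(2\cos v-\sqrt3)$\\
g&III, $v=2h-90$&$16,25,34$&$60,\ 3h+90,\ 5h+90$&$-(2\cos2h+1)(2\cos4h-1)/(4\cos^2h)$\\\hline
\end{tabular}

\medskip
\begin{tabular}{c|l|l|l}
&Ranges of $2h$ where $\rho<0$&Survivors&Survivors with a tangent\\\hline
a&$(60,120),\ (240,300)$&&\\
b&$(0,60),\ (120,180)$&$80$&$100$\\
c&$(0,60),\ (120,180)$&&$80,\ 100$\\
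d&$(90,180),\ (270,300)$&$48$&$80$\\
e&$(0,60),\ (90,120),\ (270,300)$&&$80$\\
f&$(0,30),\ (60,90),\ (210,240),\ (270,300)$&$360/7$&$48$\\
g&$(-30,30),\ (120,150),\ (210,240)$&$\pm40,\ 360/7$&$36$\\\hline
\end{tabular}
\caption{The one-parameter families of triples. A survivor is a value of $2h$ representing a class of totally exterior triples.}\label{families}
\end{table}

Let $\xi=\e(2h)$ have order $m$. The level is $\operatorname{lcm}(6,m)$, so $4\nmid m$. Also $m\nmid6$, because the chords of a hexagon have only two half-angles other than $90$. No conjugate of $\xi$ over $\Q(\omega)$ may have its argument in a range where $\rho<0$.

In rows a and g, $\rho$ is a rational function of $\xi$ over $\Q$, so we may use all conjugates of $\xi$. Row a is impossible, because $\xi^2$ has odd order at least $5$, and so has a conjugate with real part less than $-1/2$. In row g we get $m\le12$. In row f, the symmetry $v\mapsto-v$ replaces $\xi$ by $-\omega\xi^{-1}$, so we may assume that $m$ is odd, and then $m\le24$ by Lemma~\ref{arcs}. That lemma also gives $m\le15$ in row d, and $m\le30$ in rows b, c and e.

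Checking these orders against the ranges leaves only the survivors shown. Those without a tangent give the half-angles $(1,3,6)$, $(2,4,8)$, $(2,9,19)$ and $(3,9,14)$ of Table~\ref{list}.

\medskip\noindent\emph{Case 3: $\bu$ is sporadic.}
The $27$ sporadic solutions of levels $30,42,90,210$ form the seven Galois orbits in Table~\ref{orbits}. Each block shown is verified by checking that the residues of the six $m_{ij}$ within blocks have sum $180$ or $900$. These residues, or their supplements, are the entries of the corresponding solution in \cite[Table 4]{PR}.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{c|c|l|l}
&$N$&$\theta$, in units of $180/N$&$k$: a block of $k\theta$\\\hline
A&30&$(10,8,-2,-24,-26,-26)$&1: 456,\ 7: 256,\ 11: 156,\ 13: 356\\
B&30&$(11,5,-1,27,-21,-21)$&1: 456,\ 7: 256,\ 11: 356,\ 13: 156\\
C&30&$(14,2,0,-20,-22,26)$&1: 123,\ 7: 236,\ 11: 356,\ 13: 135\\
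D&30&$(15,3,-1,-21,-25,29)$&1: 123,\ 7: 135,\ 11: 134,\ 13: 136\\
E&42&$(17,13,-7,-31,-33,41)$&1: 123,\ 5: 236,\ 11: 134,\ 13: 235,\ 17: 123,\ 19: 356\\
F&90&$(43,27,-17,-75,-77,-81)$&1: 456,\ 61: 146,\ 121: 346,\ 7: 245,\ 67: 124,\ 127: 234,\\
&&&11: 356,\ 13: 345\\
G&210&$(75,21,7,-133,-165,195)$&1: 123,\ 121: 236,\ 361: 235,\ 253: 134,\ 373: 346,\\
&&&193: 345,\ 169: 135,\ 197: 123\\\hline
\end{tabular}
\caption{The sporadic orbits. They contain $4,4,1,4,6,4,4$ solutions, respectively.}\label{orbits}
\end{table}

By Lemma~\ref{blocks}, a totally exterior matching has a pair inside every block in its row. If three different blocks contain $i$ and $j$, the matching must therefore contain $ij$. In rows A and B this forces the pair $56$, which is a tangent. In row F it forces both $46$ and $24$, and in row G both $23$ and $34$, which is impossible.

In row D it forces $13$. The three matchings containing $13$ give the half-angles $(3,8,12)$, $(5,8,14)$ and $(2,8,13)$.

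In rows C and E, every listed block contains $3$. If a block omits the partner of $3$, its other two elements must be matched. Trying the five possible partners leaves nothing in row C, and only $\{23,14,56\}$ in row E. This gives $(5,10,18)$. The values of $\rho$ again follow from \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonaxial}]
By Lemmas~\ref{div4} and~\ref{interior}, it remains to treat a non-axial, totally exterior point $P$ on four chords whose level is not divisible by $4$. The four half-angles are distinct, so the four triples have different sets of half-angles.

Suppose that $\rho(P)\ne1$. By Lemma~\ref{sums}, at most one triple consists of altitudes, so at least three are conjugate to entries of Table~\ref{list}. In each entry with $\rho\ne1$, the number $\rho$ generates the real subfield of $\Q(\zeta_N)$. This is clear for $N=18$ and $30$. For $N=42$ the conjugates are approximately
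\[
0.39,\ 0.44,\ 0.60,\ 0.87,\ 3.58,\ 22.13\qquad\text{and}\qquad0.06,\ 0.39,\ 1.23,\ 1.75,\ 2.23,\ 9.34,
\]
which are distinct in each list. Thus, among the conjugates of one entry, $\rho$ determines the half-angles. At most two of these entries have the same $N$, so at most two sets of half-angles are available. This is a contradiction.

So $\rho(P)=1$. By Lemma~\ref{sums}, some triple does not consist of altitudes, and it comes from one of the three entries with $\rho=1$. These entries are realized by triples through $P_3$, for $N=30$, and through $P_4$, for $N=42$. Hence $P$ is a conjugate of $P_3$ or $P_4$, up to rotation.

Suppose that one of these two points lay on a further chord. By Lemma~\ref{div4}, the level would still not be divisible by $4$. Together with some two known chords, the new one would form a triple that does not consist of altitudes. This triple would be conjugate to an entry with $\rho=1$ and the same $N$. But all half-angles in those conjugates already occur among the known chords, and a repeated half-angle would make the point axial. So $P_3$ lies on exactly five chords and $P_4$ on exactly four. Neither is of type (1), since $\rho(P(t))\ne1$.
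\end{proof}

\section{The formula for intersection points}

Let $c_k(n)$ be the number of exterior points on exactly $k$ chords of the $n$-gon.

\begin{proof}[Proof of Theorem~\ref{points}]
Each rotation class in Proposition~\ref{nonaxial} whose level divides $n$ contributes $n$ points, and its mirror image contributes $n$ more.

Suppose that $6\mid n$. The number of multiples of $360/n$ in $(-90,0)\cup(60,90)$ is $n/3-1-\delta_{12}$. The inadmissible ones are $-60$, also $-30$ if $12\mid n$, also $-80,-40,-20,80$ if $18\mid n$, and also $-48,84$ if $30\mid n$. So, after division by $n$, the exterior points of type (1) number
\[
(\tfrac{2n}3-4)\delta_6-4\delta_{12}-8\delta_{18}-4\delta_{30}.
\]
Of these, $8\delta_{42}$ are conjugates of $P_5$ and lie on five chords. The points $P_1,P_2,P_4,P_6$ contribute $2\delta_{30}$, $6\delta_{30}$, $2\delta_{42}$, $8\delta_{42}$ to $c_4/n$, and type (3) contributes $44\delta_{60}$. The point $P_3$ contributes $2\delta_{30}$ to $c_5/n$. Adding the axial points of Proposition~\ref{axial}, we obtain $c_k=0$ for $k\ge8$, and
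\begin{align*}
c_4/n={}&\tfrac{11n-66}{12}\delta_6-\tfrac92\delta_{12}-8\delta_{18}+2\delta_{24}+4\delta_{30}+8\delta_{42}+50\delta_{60}-6\delta_{84}-6\delta_{120},\\
c_5/n={}&\tfrac{n-6}4\delta_6-\tfrac32\delta_{12}-2\delta_{24}+2\delta_{30}+8\delta_{42}+6\delta_{84}+6\delta_{120},\\
c_6/n={}&4\delta_{30}-4\delta_{60},\qquad c_7/n=\delta_{30}+4\delta_{60}.
\end{align*}
Since $\sum_k\binom k3c_k=C(n)$, Proposition~\ref{triples} gives
\begin{align*}
c_3/n={}&\tfrac{3n^2-32n+52}{16}\delta_2+\tfrac74\delta_4+\tfrac{17n-90}6\delta_6-19\delta_{12}-34\delta_{18}-30\delta_{24}-37\delta_{30}\\
&-4\delta_{42}+136\delta_{60}+108\delta_{84}+72\delta_{90}+108\delta_{120}+72\delta_{210}.
\end{align*}

The chords fall into $n$ parallel classes. Each has $(n-1)/2$ members if $n$ is odd. If $n$ is even, half have $n/2$ members and half have $n/2-1$. So there are $n((n-1)(n-3)+\delta_2)/8$ parallel pairs. Subtracting from $2\binom n4$ gives
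\[
\sum_k\binom k2c_k=\frac{n(n-1)(n-3)(2n-7)}{24}-\frac n8\,\delta_2,
\]
and therefore
\begin{align*}
c_2/n={}&\tfrac{(n-1)(n-3)(2n-7)}{24}-\tfrac{9n^2-96n+158}{16}\delta_2-\tfrac{21}4\delta_4-\tfrac{33n-186}2\delta_6+99\delta_{12}+150\delta_{18}\\
&+98\delta_{24}-14\delta_{30}-116\delta_{42}-732\delta_{60}-348\delta_{84}-216\delta_{90}-348\delta_{120}-216\delta_{210}.
\end{align*}
Now $E(n)=c_2+\dots+c_7$. The largest multiplicities stated in the introduction can be read from the same formulas.
\end{proof}

\section{The formula for regions}

\begin{proof}[Proof of Theorem~\ref{regions}]
Let $L=\binom n2$, and let $\Sigma_{\rm in}$ and $\Sigma_{\rm out}$ be the sums of $k-1$ over the interior and exterior intersection points, where $k$ is the multiplicity. Each vertex has multiplicity $n-1$. Adding the lines one at a time shows that they cut the plane into
\[
1+L+n(n-2)+\Sigma_{\rm in}+\Sigma_{\rm out}
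\]
regions, of which $2L$ are unbounded. In the same way, the $L-n$ diagonals cut the polygon into $1+L-n+\Sigma_{\rm in}$ regions. Subtracting, we find
\[
F(n)=\Sigma_{\rm out}=\sum_{k=2}^7(k-1)c_k(n).
\]
The formulas for the $c_k$ now give the theorem.
\end{proof}

\section*{Appendix: a table of values}

Table~\ref{values} lists some values of the formulas. As a check independent of the proof, Theorem~\ref{points} agrees with the values computed in \cite[A146213]{OEIS} for $3\le n\le41$. A second check concerns level $60$. Table~\ref{sixty} gives $36-22=14$ interior points up to rotation and reflection, which accounts exactly for the term $28\delta_{60}$ in \eqref{quota}. That term was not used in the proof.

\begin{table}[ht]
\centering\small
\begin{tabular}{|r||r|r|r|r|r|r||r|r|}
$n$&$c_2/n$&$c_3/n$&$c_4/n$&$c_5/n$&$c_6/n$&$c_7/n$&$E(n)$&$F(n)$\\\hline\hline
6&3&&&&&&18&18\\
8&10&1&&&&&88&96\\
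10&28&2&&&&&300&320\\
12&40&8&1&&&&588&708\\
18&170&30&3&3&&&3708&4518\\
24&524&69&14&1&&&14592&16992\\
30&977&145&26&8&4&1&34830&42090\\
36&2348&210&15&6&&&92844&102132\\
42&3664&350&41&17&&&171024&191310\\
60&12610&795&99&14&&5&811380&874980\\\hline
\end{tabular}
\caption{Exterior points by multiplicity, and bounded exterior regions.}\label{values}
\end{table}

\end{document}
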